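# A logarithmic pole and Namikawa's characterization of nilpotent orbit covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Namikawa proved that a conical symplectic variety of weight $l$ whose coordinate ring is finite over the subalgebra generated in degree $l$ is a finite cover of a nilpotent orbit closure. The main difficulty is to show that the functions of degree $l$ form a semisimple Lie algebra. We deduce this directly from the definition of a symplectic singularity. A nonzero abelian ideal would give a morphism $\mathbb C^2\to X$ pulling the symplectic form back to a nonzero multiple of $dt\wedge ds/s$, which is impossible if the form extends to a resolution. This yields a short proof of the whole theorem from textbook facts.

## 1. Introduction

Let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated normal graded domain with $R_0=\mathbb C$, and let $X=\operatorname{Spec}R$. The group $\mathbb C^*$ acts on $X$ so that $p(s\cdot x)=s^ip(x)$ for $p\in R_i$. Let $\omega$ be a symplectic form on $X_{\rm reg}$. Following [Be2, N2], we call $(X,\omega)$ a *conical symplectic variety of weight* $l>0$ if

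- $s^*\omega=s^l\omega$ for all $s\in\mathbb C^*$, and
- there is a resolution $\pi:\widetilde X\to X$ such that $\pi^*\omega$ extends to a holomorphic 2-form $\widetilde\omega$ on $\widetilde X$.

Write $R(l)$ for the subalgebra of $R$ generated by $R_l$.

**Theorem** (Namikawa [N2]). *Let $(X,\omega)$ be a conical symplectic variety of weight $l$. Assume that $R$ is a finite $R(l)$-module.*

**(i)** *Under the Poisson bracket, $R_l$ is a semisimple Lie algebra $\mathfrak g$. The simply connected algebraic group $G$ with Lie algebra $\mathfrak g$ acts on $X$ by $\mathbb C^*$-equivariant symplectic automorphisms.*

**(ii)** *The inclusion $R(l)\subset R$ induces a finite $G$-morphism $f:X\to\overline O$ onto the closure of a nilpotent orbit $O\subset\mathfrak g$. The map $f$ is étale in codimension one, and $f^{-1}(O)\to O$ is an étale $G$-covering. The form $\omega$ is the pull-back of the Kirillov–Kostant form $\omega_{KK}$ of $O$.*

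**(iii)** *If $l$ is even, then $R=\bigoplus_jR_{jl/2}$, so the grading can be reduced to one in which $\omega$ has weight $2$ and $R$ is finite over $R(2)$. If $l$ is odd, then $R=\bigoplus_jR_{jl}$, so the grading can be reduced to one in which $\omega$ has weight $1$ and $R$ is finite over $R(1)$.*

### Previous work

Brylinski and Kostant [BK] studied covers of nilpotent orbits and their gradings. Beauville [Be1] proved a related result for contact Fano manifolds, with reductivity of the group as a hypothesis. Namikawa [N0] treated homogeneous complete intersections. Brion and Fu [BF] treated cones of weight one that admit a symplectic resolution. Namikawa then settled the case where $R$ is generated in degree one [N1], and proved the theorem above in [N2].

The only earlier proof of the full theorem that I know is that of [N1] and [N2] combined. It reaches semisimplicity in four steps.

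1. It shows that the normalization of $Z=\operatorname{Spec}R(l)$ is again a symplectic variety. This uses Kaledin's theorem on normalizations of Poisson algebras [Ka2], a ramification argument, a discrepancy computation, and the extension of symplectic forms over resolutions of canonical singularities.
2. It identifies $\mathfrak g$ with the Lie algebra of the graded symplectic automorphism group, using the Lichnerowicz–Poisson complex [N1, Proposition 2].
3. It extends Kaledin's theorem on the finiteness of symplectic leaves [Ka1] to the possibly non-normal variety $Z$, using a canonical resolution.
4. It shows that a nontrivial unipotent radical would give infinitely many leaves, using the Mostow decomposition and highest weight theory [N1, Proposition 4].

There are also recent structure theorems for arbitrary symplectic singularities, based on K-stability [XZG, Od]. They involve much heavier methods and play no role here.

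### What is new

The statement is Namikawa's, and the contribution of this note is the proof. **All four steps above are replaced by one computation with a 2-form in two variables** (Section 3). It is carried out on $X$ itself, for every $l$ at once. It uses an arbitrary resolution, and needs neither symplectic leaves nor the structure theory of Lie algebras.

The computation starts from a degeneration that appears in the proof of [N1, Proposition 4]. There Namikawa considers the curve $s\mapsto\operatorname{Ad}^*_{\exp(a/s)}(s\xi)$ in $\mathfrak g^*$, for a suitable highest weight vector $a$, and studies the orbit of its limit point. The new idea is to replace $a$ by $ta$ and evaluate $\omega$ on the resulting surface. The limit point then needs no analysis.

The remaining arguments are standard, and we give them in full. The open orbit argument in Section 4 follows [Be1, §§1–3]. Section 5 uses the Jacobson–Morozov cocharacter, as do [BK, §1] and [N2].

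### Facts used

Besides basic algebraic geometry and the theorems of Riemann and Liouville on holomorphic functions, we use three textbook facts.

**(A)** Every finite-dimensional representation of a finite-dimensional complex Lie algebra $\mathfrak g$ integrates to the simply connected complex Lie group $G$ of $\mathfrak g$. If $\mathfrak g$ is semisimple, then $G$ and these representations are algebraic.

**(B)** A complex semisimple Lie algebra has finitely many nilpotent orbits, and each has even dimension [CM, §§1.4, 3.5].

**(C)** (Jacobson–Morozov.) If $\mathfrak g$ is semisimple and $e\in\mathfrak g$ is nilpotent, there is an algebraic homomorphism $\lambda:\mathbb C^*\to G$ with $\operatorname{Ad}_{\lambda(s)}e=s^2e$ [CM, §3.3].

## 2. Setup

From now on we assume the hypotheses of the theorem. For $a,b\in R$, define the vector field $H_a$ and the function $\{a,b\}$ on $X_{\rm reg}$ by
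$$
\omega(H_a,\cdot)=da,\qquad \{a,b\}=\omega(H_a,H_b)=-H_a(b).
\tag{1}
$$
By normality, $\{a,b\}$ extends to $X$. By homogeneity, $\{R_i,R_j\}\subset R_{i+j-l}$. (It does not matter whether $\omega$ is assumed algebraic or only holomorphic. A homogeneous holomorphic function on $X$ lies in $R$, as its expansion at the vertex shows.)

Thus $\mathfrak g=R_l$ is a finite-dimensional Lie algebra with $[a,b]=\{a,b\}$. It acts on each finite-dimensional space $R_i$ by the operators $D_a=\{a,\cdot\}$.

Let $G$ be the simply connected complex Lie group of $\mathfrak g$. By (A), it acts on each $R_i$. Each $D_a$ is a derivation of both the product and the bracket, so $G$ acts on $R$ by graded Poisson automorphisms. Hence $G$ acts holomorphically on $X$, by the rule $p(gx)=(g^{-1}p)(x)$. This action commutes with $\mathbb C^*$ and preserves $X_{\rm reg}$ and $\omega$. Explicitly,
$$
p(\exp(ua)x)=(e^{-uD_a}p)(x)\qquad(p\in R,\ a\in\mathfrak g,\ u\in\mathbb C).
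\tag{2}
$$
By (1), $\exp(ua)$ is the flow of $H_a$.

## 3. Semisimplicity

**Proposition.** *If $a\in\mathfrak g$ satisfies $[a,[a,\mathfrak g]]=0$, then $a=0$.*

*Proof.* Let $X^\circ\subset X_{\rm reg}$ be a dense Zariski open set over which $\pi$ is an isomorphism, and fix $x\in X^\circ$. It suffices to show that $a(x)=0$. Define holomorphic maps $\Psi,\Phi:\mathbb C^*\times\mathbb C\to X_{\rm reg}$ by
$$
\Psi(s,u)=s\cdot\exp(ua)x,\qquad \Phi(s,t)=\Psi(s,t/s^l).
$$

*Step 1: the pull-back of $\omega$.* Let $E$ be the vector field generating the $\mathbb C^*$-action. The two actions commute, so $d\Psi$ sends $\partial_u$ to $H_a$ and $s\partial_s$ to $E$. By (1),
$$
\omega(H_a,E)=E(a)=la.
$$
By (2), $a(\Psi(s,u))=s^la(x)$, since $D_aa=0$. Hence $\Psi^*\omega=l\,a(x)\,s^l\,du\wedge ds/s$. Substituting $u=t/s^l$ gives
$$
\Phi^*\omega=l\,a(x)\;dt\wedge\frac{ds}{s}.
\tag{3}
$$

*Step 2: $\Phi$ extends to a morphism $\mathbb C^2\to X$.* For $b\in\mathfrak g$ we have $D_a^2b=0$, so (2) gives
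$$
b(\Phi(s,t))=s^l\,b(x)-t\,[a,b](x).
$$
Thus every element of $R(l)$ pulls back to a polynomial in $s$ and $t$.

Every $p\in R$ is integral over $R(l)$. So the holomorphic function $h=p\circ\Phi$ on $\mathbb C^*\times\mathbb C$ satisfies an equation
$$
h^m+c_1h^{m-1}+\dots+c_m=0,\qquad c_j\in\mathbb C[s,t].
$$
It follows that $|h|\le1+\sum_j|c_j|$. By Riemann's theorem $h$ extends holomorphically across $s=0$. It has polynomial growth, so by Liouville's theorem it is a polynomial. The resulting homomorphism $R\to\mathbb C[s,t]$ is the required extension.

*Step 3: $\Phi^*\omega$ has no pole along $s=0$.* Since $\Phi(1,0)=x\in X^\circ$, the composite $\widetilde\Phi=\pi^{-1}\circ\Phi$ is a rational map $\mathbb C^2\dashrightarrow\widetilde X$. The local ring of $\mathbb C^2$ along the line $s=0$ is a discrete valuation ring, and $\Phi$ is defined there by Step 2. By the valuative criterion for the proper map $\pi$, the map $\widetilde\Phi$ is defined at a general point of this line. So $\Phi^*\omega=\widetilde\Phi^*\widetilde\omega$ extends holomorphically near such a point.

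Comparing with (3) gives $a(x)=0$. $\square$

*Proof of (i).* If $\mathfrak a\subset\mathfrak g$ is an abelian ideal and $a\in\mathfrak a$, then $[a,[a,\mathfrak g]]\subset[a,\mathfrak a]=0$. By the Proposition, $\mathfrak a=0$. Thus $\mathfrak g$ has no nonzero abelian ideal, which means that it is semisimple. By (A), the group $G$ and its action on each $R_i$ are algebraic, and hence so is its action on $X$. We saw in Section 2 that this action is symplectic and commutes with $\mathbb C^*$. $\square$

## 4. The covering

*Proof of (ii).* Define $f:X\to\mathfrak g^*$ by $f(x)(b)=b(x)$. This map is $G$-equivariant and satisfies $f(s\cdot x)=s^lf(x)$. By hypothesis it is finite, and its image is the closed subvariety $Z=\operatorname{Spec}R(l)$. Identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form.

*The open orbit.* Since $f$ is finite and the characteristic is zero, $df$ is injective at a general point $x\in X_{\rm reg}$. Equivalently, the differentials $da$ with $a\in\mathfrak g$ span $T_x^*X$. By (1), the vectors $H_a(x)$ then span $T_xX$. So the orbit $U=Gx\subset X_{\rm reg}$ is Zariski open. It is the only open orbit, because $X$ is irreducible. Its image $O=f(U)$ is an orbit of dimension $\dim X$, and $Z=\overline O$.

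*The covering over $O$.* Every orbit in $f^{-1}(O)$ maps onto $O$, so it has dimension $\dim X$ and is open. Hence $f^{-1}(O)=U$. The finite map $U\to O$ of smooth varieties has bijective differential at $x$, and therefore everywhere by equivariance. So it is an étale $G$-covering.

*The form.* By definition, $\omega_{KK}(a\cdot\xi,b\cdot\xi)=\xi([a,b])$ for $\xi\in O$ and $a,b\in\mathfrak g$. At a point $y\in U$, equivariance gives $df(H_a)=a\cdot f(y)$. Hence
$$
(f^*\omega_{KK})_y(H_a,H_b)=f(y)([a,b])=\{a,b\}(y)=\omega_y(H_a,H_b).
$$
The $H_a$ span $T_yX$, so $\omega=f^*\omega_{KK}$ on $U$.

*Nilpotency.* The $\mathbb C^*$-action commutes with $G$, so it preserves the unique open orbit $U$. Hence $O$ is stable under nonzero scalars. For $e\in O$, the finite set of eigenvalues of $\operatorname{ad}e$ is therefore stable under nonzero scalars. So all these eigenvalues vanish, and $e$ is nilpotent.

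*Codimension.* By (B), $\overline O\setminus O$ is a finite union of orbits of dimension at most $\dim O-2$. Since $f$ is finite, $X\setminus U=f^{-1}(\overline O\setminus O)$ has codimension at least two. Thus $f$ is étale in codimension one. $\square$

## 5. The grading

*Proof of (iii).* Take $x\in U$, put $e=f(x)$, and choose $\lambda$ as in (C). For all $s\in\mathbb C^*$,
$$
f\bigl(s^2\cdot\lambda(s^{-l})x\bigr)=s^{2l}s^{-2l}e=e.
$$
The fibre $f^{-1}(e)$ is finite and $\mathbb C^*$ is connected, so $s^2\cdot\lambda(s^{-l})x=x$ for all $s$.

Let $\zeta$ be a primitive $l$-th root of unity. Taking $s=\zeta$ gives $\zeta^2\cdot x=x$. Since $\zeta^2$ commutes with $G$, it fixes the dense orbit $U$ pointwise, and so acts trivially on $X$. Therefore
$$
R_i\ne0\ \Longrightarrow\ \zeta^{2i}=1\ \Longrightarrow\ l\mid 2i.
$$
For even $l$ this says that $l/2$ divides $i$. For odd $l$ it says that $l$ divides $i$.

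Divide all degrees by $l/2$ or by $l$, respectively. Then both $\omega$ and the subspace $\mathfrak g\subset R$ have weight $2$ or $1$, respectively. The subalgebra generated by $\mathfrak g$ is unchanged, so $R$ is still finite over it. This completes the proof of the theorem. $\square$

## 6. Two remarks

**The degree one case.** If $l=1$ and $R=R(1)$, then $f$ is an isomorphism onto $\overline O$. So the argument also reproves the main case of [N1]: such an $X$ is a normal nilpotent orbit closure.

**Where finiteness is used.** In the Proposition, finiteness enters only in Step 2. Namikawa's example [N2] shows how that step fails without it. Let $X=\{vw=z^{n+1}\}$ with $n\ge2$, give $(v,w,z)$ the weights $(1,n,1)$, and let $\omega=dz\wedge dv/v$. Then $l=1$, and $v$ spans an abelian ideal of $\mathfrak g=\langle v,z\rangle$. For $a=v$ and $x=(1,0,0)$ one finds
$$
\Phi(s,t)=\bigl(s,\ t^{n+1}/s,\ t\bigr),\qquad \Phi^*\omega=dt\wedge\frac{ds}{s},
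$$
in agreement with (3). Here $w$ is not integral over $R(1)$, and its pull-back has a pole, so $\Phi$ does not extend to $\mathbb C^2$.
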